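\documentclass[reqno,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathcal H^d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\bX}{\bar X}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spt}{spt}
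\DeclareMathOperator{\dist}{dist}

\title{Convergence of Brakke's Scheme for Mean Curvature Flow\\ on Point Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakke's approach to the mean curvature flow
\[
\partial_tX=H
\]
of $d$-dimensional surfaces in $\R^n$ moves a varifold repeatedly by a mean curvature vector smoothed at a scale $\ep$. In the form due to Kim and Tonegawa and to Buet, Leonardi, Masnou and Sagueni, the scheme acts on clouds of $N$ weighted points with tangent planes. The known stability constant is $\exp(C\ep^{-n-7})$, which calls for exponentially many points, and the limit has been identified only in codimension one.

We prove that the fully discrete scheme converges to the classical flow of a closed embedded submanifold for as long as that flow is smooth, in every dimension and codimension. The error is $O(\ep^2)$ after an explicit change of the time unit. For every $\sigma_0>0$, it suffices to use $O(\ep^{-d-\sigma_0})$ well-placed points or $\ep^{-d-4-\sigma_0}$ independent sample points, with a time step $\tau\le\kappa\ep^2$, $\kappa<2\ee$. The exponent $d$ is optimal: for small time steps, every cloud with $N=o(\ep^{-d})$ points loses its mass instantly in the limit. The constant $2\ee$ is the threshold of linear stability.
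\end{abstract}

\section{Introduction}

A family of embeddings $X(t,\cdot):M\to\R^n$ of a closed $d$-dimensional manifold, $1\le d<n$, moves by mean curvature if
\begin{equation}\label{eq:mcf}
\partial_tX=H,
\end{equation}
where $H$ is the mean curvature vector of $M_t:=X(t,M)$. This is the gradient flow of area. It describes grain boundaries in annealed metals \cite{Mullins} and is a standard tool for smoothing geometric data. In the latter application the surface is often known only through finitely many points, without a mesh, and its codimension may be large.

We ask whether the scheme by which Brakke \cite{Brakke} constructed weak solutions of \eqref{eq:mcf} computes the flow from such data, and how many points it needs.

\subsection{Brakke's Approach}

A $d$-varifold $V$ is a Radon measure on pairs $(x,S)$, where $x\in\R^n$ and $S$ is a $d$-plane through the origin, identified with its orthogonal projection. Its marginal on $\R^n$ is the weight $\|V\|$. We identify a submanifold with the varifold given by its area measure and tangent planes. The first variation and the push-forward by a smooth map $\Psi$ are
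\[
\delta V(g)=\int S:Dg\dd V,\qquad
(\Psi_\#V)(\phi)=\int\phi\big(\Psi(x),D\Psi(x)S\big)\,J_S\Psi(x)\dd V(x,S).
\]
Here $J_S\Psi$ is the Jacobian along $S$, and the integrand is zero where $J_S\Psi=0$.

Let $\varphi_k$ be the standard Gaussian density on $\R^k$. Fix a smooth radial function $\psi:\R^n\to[0,1]$ that equals $1$ on $B_{1/2}$ and vanishes outside $B_1$. Let $\Phi_\ep$ be the probability density proportional to $\psi(x)\varphi_n(x/\ep)$.

\begin{definition}[Smoothed mean curvature, \cite{KT,BLMS}]
For a varifold $V$ of finite mass put $(\Phi_\ep*\delta V)(y):=\int S\nabla\Phi_\ep(x-y)\dd V(x,S)$ and
\begin{equation}\label{eq:h}
h_\ep(\cdot,V):=\Phi_\ep*\tilde h,\qquad \tilde h:=-\frac{\Phi_\ep*\delta V}{\Phi_\ep*\|V\|+\ep}.
\end{equation}
\end{definition}

The denominator is a regularized kernel density estimate of the weight. For a time step $\tau>0$, the scheme is
\begin{equation}\label{eq:scheme}
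V_{k+1}=(\id+\tau h_k)_\#V_k,\qquad h_k:=h_\ep(\cdot,V_k),\qquad t_k:=k\tau .
\end{equation}
Brakke, and Kim and Tonegawa \cite{KT}, alternate this step with a step that removes irregular parts of the varifold. Buet, Leonardi, Masnou and Sagueni \cite{BLMS} use \eqref{eq:scheme} alone, so that it applies to discrete data.

\subsection{Point Cloud Varifolds}

A point cloud is a varifold $\sum_{i=1}^N\mu_i\delta_{(x_i,S_i)}$ with masses $\mu_i>0$. One step of \eqref{eq:scheme} updates it by
\[
x_i\mapsto x_i+\tau h_k(x_i),\qquad S_i\mapsto(I+\tau Dh_k(x_i))S_i,\qquad \mu_i\mapsto\mu_i\,J_{S_i}(\id+\tau h_k)(x_i).
\]
No neighbour relations are stored, and the cloud is never resampled. It is shown in \cite{BLMS} that, for $\tau\le c\,\ep^8$, the bounded Lipschitz distance between two solutions grows at most by the factor
\begin{equation}\label{eq:old}
\exp(Ct\,\ep^{-n-7});
\end{equation}
see also \cite[Sect.~3]{Sag}. A cloud of $N$ points has distance at least $cN^{-1/d}$ from a smooth surface. So \eqref{eq:old} is informative only if $N\ge\exp(c\,\ep^{-n-7})$. The bound in \cite{BLMS} for the time discretization error contains the same factor. Moreover, even for smooth initial data, the limit $\ep\to0$ has been compared with the solution of \eqref{eq:mcf} only for hypersurfaces \cite{Sag}.

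\subsection{Convergence of the Point Cloud Scheme}

Put $m:=n-d$ and
\begin{equation}\label{eq:c}
\eta:=\ep^{m+1},\qquad c_\ep:=\int_{\R^m}\frac{\varphi_m(y)^2}{\varphi_m(y)+\eta}\dd y\ \in(0,1).
\end{equation}
Then $1-c_\ep$ is of order $\ep^{m+1}(\log\frac1\ep)^{m/2}$. Let \eqref{eq:mcf} have a smooth embedded solution on $[0,T]$. Our results are the following.

\begin{itemize}
\item Suppose that $\tau\le\kappa\ep^2$ with $\kappa<2\ee$, and that $V_0$ is a sufficiently accurate quadrature of $M_0$ at scale $\ep$. Then $V_k$ is supported within $C\ep^2$ of $M_{c_\ep t_k}$, and $\|V_k\|$ approximates the area measure of this surface to order $\ep^2$. The individual points, planes and masses converge as well.

(see Theorem \ref{thm:main})

\item In every codimension, the limit flow of \cite{BLMS} issued from $M_0$ is the classical flow on $[0,T]$, with multiplicity one.

(see Corollary \ref{cor:limit})

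\item For every $\sigma_0>0$, the quadrature condition is met by suitable clouds with $O(\ep^{-d-\sigma_0})$ points. With high probability it is met by $\ep^{-d-4-\sigma_0}$ independent uniform points.

(see Theorem \ref{thm:select})

\item If $N\ep^d\to0$ and $\tau\le\ep^2/\log^2\frac1\ep$, the mass of any cloud tends to zero at every positive time.

(see Theorem \ref{thm:collapse})
\end{itemize}

There are two obstacles. First, the linearization of \eqref{eq:h} at a plane has the symbol $-c_\ep|\xi|^2\ee^{-\ep^2|\xi|^2}$. It has no maximum principle and hardly damps very high frequencies. Second, sampling errors create tangential velocities. These stretch the cloud, which in turn increases the sampling errors.

To control both effects we follow the image of the whole surface $M_0$ under the maps that move the points. A reflection symmetry shows that the normal motion of this image is governed by the linear operator above, up to bounded terms. It also shows that sampling errors enter the normal motion with an extra factor $\ep$. We then prove stability, uniformly in $\ep$, in a local $L^2$ norm at a scale slightly larger than $\ep$. This estimate gains almost one derivative, which is enough to keep the distortion of the cloud bounded.

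\medskip
\textsf{Plan of the paper.} Section \ref{sec:lit} discusses earlier work. Section \ref{sec:tools} treats the consistency, linearization and linear stability of \eqref{eq:scheme}. The convergence theorem is proved in Section \ref{sec:conv}. The number of points and the time step are the subject of Section \ref{sec:select}.

\section{Approximation Schemes from the Literature}\label{sec:lit}

The closest works are \cite{BLMS} and \cite{Sag}. For fixed $\ep$, the authors of \cite{BLMS} prove that \eqref{eq:scheme} has a unique limit $V_\ep(t)$ as $\tau\to0$, their \emph{approximate mean curvature flow}. As $\ep\to0$ they extract a spacetime limit, which satisfies a Brakke inequality under a rectifiability assumption. That inequality allows a sudden loss of all mass. Sagueni \cite{Sag} excludes this for boundaries of open partitions, and shows that for a smooth boundary the limit has the same support as the classical flow. His argument rests on avoidance principles in codimension one and gives no rate. Our theorem requires a smooth solution. In return it holds in all codimensions, determines the multiplicity, and is quantitative in $\ep$, $\tau$ and $N$.

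Agreement with smooth flows is discussed by Brakke \cite[Ch.~4]{Brakke} for his own construction. For the construction of \cite{KT} it follows, under suitable assumptions, from \cite{ST} and the weak--strong uniqueness theory of \cite{FHLS}. These results are qualitative, and neither construction applies to point clouds \cite[Sect.~1]{BLMS}.

Regularized mean curvatures of a fixed discrete varifold are estimated in \cite{BLM}. Buet and Rumpf \cite{BR} move point clouds by such a curvature, recomputing the planes from the positions. They prove consistency of the velocity and barrier properties. Eto and Isobe \cite{EI} use oriented point clouds for the Mullins--Sekerka flow and leave the convergence of their scheme open. These schemes differ from \eqref{eq:scheme} and are not covered here.

Convergence theorems are available for methods that use more structure. Examples are finite elements on a moving triangulation \cite{KLL} and median filters on points that fill the ambient domain \cite{UL}. The scheme \eqref{eq:scheme} uses only points on the surface, so the exponents in our bounds on $N$ do not depend on $n$.

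We borrow several classical ideas. The comparison with a corrected solution of higher consistency order is due to Strang \cite{Strang}. The bootstrap that couples quadrature errors to the distortion of the particle flow is familiar from vortex methods \cite{BM}. The linear estimate freezes coefficients as in Levi's parametrix method \cite[Ch.~1]{Friedman}. The covering argument in Theorem \ref{thm:collapse} is that of the isoperimetric inequalities in \cite[Sect.~7.1]{Allard} and \cite{MS}.

\section{Smoothed Mean Curvature, Linearization and Stability}\label{sec:tools}

Throughout, $M=M_0\subset\R^n$ is a closed smooth submanifold. The map $X$ is a smooth solution of \eqref{eq:mcf} on $[0,T]$ by embeddings, with $X(0,\cdot)=\id$. We fix $\delta\in(0,1]$, an integer $r\ge1$ and $\kappa\in(0,2\ee)$. We assume that $\ep$ is small and $0<\tau\le\kappa\ep^2$.

Constants, including those in $\lesssim$ and $O(\cdot)$, may depend on $X,\psi,\delta,r,\kappa$ and on the orders of derivatives and exponents involved. They never depend on $\ep,\tau,k$ or $V_0$. We write $O(\ep^\infty)$ for a quantity that is $O(\ep^j)$ for every $j$, and
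\[
R:=\log\tfrac1\ep,\qquad \Gamma:=\varphi_d*\varphi_d,\qquad \|\phi\|_{j,\ep}:=\max_{i\le j}\ep^i\|D^i\phi\|_\infty .
\]
If $\|V\|(\R^n)\le\ep^{-1}$, then $|\tilde h|\lesssim\ep^{-n-3}$, and hence
\begin{equation}\label{eq:crude}
\|h_\ep(\cdot,V)\|_{j,\ep}\lesssim\ep^{-n-3}\quad\text{for all }j .
\end{equation}
We often use the following consequence of the Gagliardo--Nirenberg inequalities on a rescaled ball.

\begin{enumerate}[label=(I)]
\item Let $\phi$ be defined on a ball of radius $\ep$ in $\R^n$ or in $M$. Suppose that $\|\phi\|_{j,\ep}\lesssim\ep^{-n-3}$ for all $j$, and that the root mean square of $\phi$ is $O(\ep^a)$. Then $\|\phi\|_{j,\ep}\lesssim\ep^{a'}$ for all $j$ and all $a'<a$.
\end{enumerate}

\subsection{The Smoothed Mean Curvature at Scale $\ep$}

Write $\xi=(\xi',\xi^\perp)\in\R^d\times\R^m$ and $\mathcal Q:=\{|y'|\le R,\ |y^\perp|\le R\}$. For a varifold $W$ and $x\in B_1$ define
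\begin{align}
(\cN_W,\cD_W)(y)&:=\int\big(S(\xi-y),1\big)\,\varphi_d(\xi'-y')\,\ee^{\,y^\perp\cdot\xi^\perp-|\xi^\perp|^2/2}\dd W(\xi,S),\label{eq:ND}\\
\fh[W](x)&:=\int_{\mathcal Q}\varphi_n(x-y)\,\frac{\cN_W(y)}{\cD_W(y)+\eta/\varphi_m(y^\perp)}\dd y .\label{eq:fh}
\end{align}
The map $\fh$ is equivariant under $O(d)\times O(m)$.

\begin{lemma}[Blow-up]\label{lem:blow}
Let $\|V\|(\R^n)\le\ep^{-1}$, and let $W$ be the push-forward of $V$ under $x\mapsto(x-x_0)/\ep$. Then, in any orthonormal coordinates,
\[
\ep\,h_\ep(x_0+\ep\,\cdot,V)=\fh[W]+O(\ep^\infty)\quad\text{in every }C^j(B_1).
\]
This remains true if $W$ is modified outside $B_{3R}$, provided the mass of every unit ball stays $O(\ep^{-C})$.
\end{lemma}

\begin{proof}
The denominator in \eqref{eq:h} is at least $\ep$. So $\Phi_\ep$ may be replaced by the Gaussian at the cost of $O(\ep^\infty)$. After rescaling, $\ep\tilde h$ becomes
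\[
\int S(\xi-y)\varphi_n(\xi-y)\dd W\Big/\Big(\int\varphi_n(\xi-y)\dd W+\eta\Big).
\]
Division of both terms by $\varphi_m(y^\perp)$ gives the quotient in \eqref{eq:fh}. The Gaussian and its derivatives have $O(\ep^\infty)$ tails beyond distance $R-1$. This accounts for the contributions of $y\notin\mathcal Q$, and for those of $|\xi|\ge3R$ when $y\in\mathcal Q$.
\end{proof}

For $f:\R^d\to\R^m$, we write $\fh[f]$ for $\fh$ applied to the graph of $f$. We use the norms
\[
[v]:=\int_{\R^d}\ee^{-|z|^2/8}|v|\dd z,\qquad |v|_q:=\sup_z(1+|z|)^{-q}\big(|v|+|Dv|+|D^2v|\big).
\]
Note that $[v]\lesssim|v|_q$ for every $q\ge0$.

\begin{lemma}[Derivatives of $\fh$]\label{lem:model}
\begin{enumerate}[label=(\alph*)]
\item On the convex set $\{|f|_0\le1/R\}$, the map $f\mapsto\fh[f]\in C^j(B_1)$ is smooth. For $l\ge1$ and $q\ge0$,
\[
\|D^l\fh[f](v_1,\dots,v_l)\|_{C^j(B_1)}\lesssim[v_1]\,|v_2|_q\cdots|v_l|_q .
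\]
\item We have $\fh[0]=0$ and, in every $C^j(B_1)$,
\[
D\fh[0]v\,(x)=c(x^\perp)\,\big(0,\Gamma*\Delta v(x')\big)+O(\ep^\infty)|v|_0,
\]
where $c(0)=c_\ep$ and $c=1+O(\ep)$ in $C^j(B_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a graph, both integrals in \eqref{eq:ND} have the form $\int\varphi_d(z-y')\,\Theta(y,z,f,Df)\dd z$. For $y\in\mathcal Q$ we have $|y^\perp||f|\le1$, so the exponential factor lies in $[\ee^{-2},\ee]$. Hence $\cD\ge\ee^{-2}$, and every derivative of $\Theta$ is bounded by $C(1+|y|+|z|)^C$.

Differentiate the quotient in \eqref{eq:fh} $l$ times. The result is a sum of products of negative powers of the denominator and of integrals
\[
\int\varphi_d(z-y')\,\partial^\alpha\Theta\,\prod_{i\in I}(v_i\text{ or }Dv_i)\dd z ,
\]
and each $v_i$ occurs exactly once in each product. If $Dv_1$ occurs, integrate by parts once. Each product is then bounded by
\[
C\,|v_2|_q\cdots|v_l|_q\int\varphi_d(z-y')(1+|y|+|z|)^C|v_1(z)|\dd z .
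\]
The claim follows because, for $|x|\le1$,
\[
\int|D^j\varphi_n(x-y)|\,\varphi_d(z-y')(1+|y|+|z|)^C\dd y\lesssim\ee^{-|z|^2/8}.
\]

(b) By the divergence theorem on the graph, the factor $S(\xi-y)$ in \eqref{eq:ND} may be replaced by the mean curvature vector. So at $f=0$ we have $\cN=0$, $\cD=1$ and $D\cN\,v=(0,\varphi_d*\Delta v)$. Extending the integral \eqref{eq:fh} to $\R^n$ gives the formula, with
\[
c(x^\perp)=1-\int\varphi_m(x^\perp-y)\frac{\eta}{\varphi_m(y)+\eta}\dd y .
\]
Finally, $\eta/(\varphi_m+\eta)\le(\eta/\varphi_m)^{1/2}$ and $\eta^{1/2}\le\ep$.
\end{proof}

\subsection{Consistency and Linearization}

We call an embedding $Z:M\to\R^n$ \emph{regular} if it lies in a fixed small $C^1$-neighbourhood of some $X(t,\cdot)$ and its derivatives of each order are $O(1)$. This includes derivatives with respect to any parameters on which $Z$ depends. Let $H_Z$ be its mean curvature vector. Fix a smooth radial cutoff $\chi$ that equals $1$ on $B_4$ and vanishes outside $B_5$.

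\begin{lemma}[Consistency]\label{lem:cons}
Let $Z$ be regular.
\begin{enumerate}[label=(\alph*)]
\item $h_\ep(Z(p),Z(M))=c_\ep H_Z(p)+\ep^2\,b_Z(p)+O(\ep^\infty)$, where $b_Z$ and all its derivatives in $p$ and in the parameters are $O(1)$.
\item For $j\ge1$, $|D^jh_\ep(\cdot,Z(M))|\lesssim\ep^{1-j}$ on the $\ep$-neighbourhood of $Z(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $Z(p)$, write $Z(M)$ as the graph of a function $\tilde f$ over its tangent plane. Then $\tilde f(0)=0$, $D\tilde f(0)=0$ and $(0,\Delta\tilde f(0))=H_Z(p)$. For $|s|\le\ep$ put
\[
f_s(z):=\chi(z/R)\,s^{-1}\tilde f(sz)=\chi(z/R)\,s\int_0^1(1-\theta)\,D^2\tilde f(\theta sz)(z,z)\dd\theta .
\]
Then $|f_s|_2\lesssim\ep$ and $|f_s|_0\lesssim\ep R^2\le1/R$. Each derivative of $f_s$ in $s$, $p$ and the parameters is $O(1)$ in some norm $|\cdot|_q$. By Lemma \ref{lem:blow}, $\ep h_\ep(Z(p)+\ep\,\cdot,Z(M))=\fh[f_\ep]+O(\ep^\infty)$.

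(a) By Lemma \ref{lem:model}(a), all derivatives of $a(s):=\fh[f_s](0)$ in these variables are $O(1)$. Since $f_{-s}(z)=-f_s(-z)$, equivariance under $\xi\mapsto-\xi$ shows that $a$ is odd. Therefore
\[
a(\ep)=\ep a'(0)+\ep^3b_Z(p),\qquad b_Z(p):=\tfrac12\int_0^1(1-\theta)^2a'''(\theta\ep)\dd\theta .
\]
By equivariance, $b_Z$ does not depend on the choice of tangent and normal frames. Lemma \ref{lem:model}(b) gives $a'(0)=c_\ep H_Z(p)+O(\ep^\infty)$.

(b) By Lemma \ref{lem:model}(a), $\fh[f_\ep]=D\fh[0]f_\ep+O(\ep^2)$ in $C^j(B_1)$. Moreover, $|\Delta f_\ep(z)-\ep\Delta\tilde f(0)|\lesssim\ep^2|z|$ for $|z|\le4R$, and $|\Delta f_\ep|\lesssim\ep$ everywhere. So $\fh[f_\ep]$ differs from the constant $\ep H_Z(p)$ by $O(\ep^2)$ in $C^j(B_1)$.
\end{proof}

\begin{lemma}[Corrected flow]\label{lem:corr}
There is a regular family $\bX(t,\cdot)=X(c_\ep t,\cdot)+\ep^2Y(t,\cdot)$, $t\in[0,T]$, with $Y(0,\cdot)=0$ and all derivatives of $Y$ of size $O(1)$, that has the following property. Put $\bX_k:=\bX(t_k,\cdot)$ and $\bar h_k:=h_\ep(\cdot,\bX_k(M))$, and let $P_k^\perp(p)$ be the normal projection of $\bX_k$ at $p$. Then
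\[
\rho_k:=\frac{\bX_{k+1}-\bX_k}{\tau}-\bar h_k\circ\bX_k
\]
satisfies $|\rho_k|\lesssim\ep^2$, $|D\rho_k|\lesssim\ep^{1/2}$ and $|P_k^\perp\rho_k|\lesssim\ep^4$.
\end{lemma}

\begin{proof}
Let $Z(t,\cdot):=X(c_\ep t,\cdot)$, so that $\partial_tZ=c_\ep H_Z$. Let $A$ be its second fundamental form. For a normal field $Y$, the normal part of the variation of $H_Z$ in the direction $Y$ is $\Delta^\perp Y+\langle A_{ab},Y\rangle A^{ab}$. Let $Y$ be the normal field that solves the linear parabolic system
\[
(\partial_tY)^\perp=c_\ep\big(\Delta^\perp Y+\langle A_{ab},Y\rangle A^{ab}\big)+\Big(b_Z-\frac{\tau}{2\ep^2}\partial_t^2Z\Big)^\perp,\qquad Y(0,\cdot)=0 .
\]
The coefficients and the source are bounded in every $C^j$, and hence so is $Y$. Apply Lemma \ref{lem:cons}(a) to the family $Z+\lambda Y$, $0\le\lambda\le\ep^2$. Taylor expansion gives
\[
\rho_k=\tfrac\tau2\partial_t^2Z+\ep^2\big(\partial_tY-c_\ep\,\partial_\lambda|_{\lambda=0}H_{Z+\lambda Y}-b_Z\big)+O(\ep^4).
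\]
The explicit terms are $O(\ep^2)$, and their sum is tangent to $Z$. The normal projections of $Z$ and $\bX$ differ by $O(\ep^2)$. This proves the first and third bounds. The second follows from (I).
\end{proof}

For a normal field $u$ along $\bX_k$, its \emph{graph} is $\{\bX_k(p)+u(p):p\in M\}$. Regard the radial function $\Delta\Gamma$ as a function of the radius. With $\mathrm{vol}_k$ the area measure of $\bX_k$, define
\begin{align*}
\cL_ku(p)&:=\frac{c_\ep}{\ep^{d+2}}\int_M(\Delta\Gamma)\Big(\frac{|\bX_k(p)-\bX_k(q)|}{\ep}\Big)P_k^\perp(p)u(q)\dd\mathrm{vol}_k(q),\\
\cM_ku(p)&:=\frac1{\ep^d}\int_M\exp\Big(-\frac{|\bX_k(p)-\bX_k(q)|^2}{16\ep^2}\Big)|u(q)|\dd\mathrm{vol}_k(q).
\end{align*}
Let $U_k$ be the open $\ep$-neighbourhood of $\bX_k(M)$.

\begin{proposition}[Linearization]\label{prop:lin}
Let $\Sigma$ be the graph of a normal field $u$ along $\bX_k$ with $\|u\|_{r+2,\ep}\le\ep^2$.
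\begin{enumerate}[label=(\alph*)]
\item For $x=\bX_k(p)+u(p)$,
\[
\big|P_k^\perp(p)\big(h_\ep(x,\Sigma)-\bar h_k(\bX_k(p))\big)-\cL_ku(p)\big|\lesssim|u(p)|+\cM_ku(p)+\ep^4 .
\]
\item For $x\in U_k$ with nearest point $\bX_k(p)$,
\[
|h_\ep(x,\Sigma)-\bar h_k(x)|\lesssim|\cL_ku(p)|+\ep^{-1}\|u\|_\infty+\ep^4 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $k$. Near $\bX(p)$, the surfaces $\bX(M)$ and $\Sigma$ are graphs of functions $\tilde f_0$ and $\tilde f_1$ over the tangent plane at $p$. For $i=0,1$ we have $|\tilde f_i(0)|\le\ep^2$, $|D\tilde f_i(0)|\lesssim\ep$, and $|D^j\tilde f_i|\lesssim\ep^{2-j}$ for $2\le j\le r+2$. So the blow-ups $f_i(z):=\chi(z/R)\ep^{-1}\tilde f_i(\ep z)$ satisfy
\begin{equation}\label{eq:flat}
|D^jf_i(z)|\lesssim\ep(1+|z|)^2,\qquad 0\le j\le r+2 .
\end{equation}
Put $v:=f_1-f_0$ and $f_s:=f_0+sv$. Lemma \ref{lem:model} applies to all convex combinations of $0$, $f_0$ and $f_1$.

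We first express $v$ through $u$. Let $\bX(q)=(w,\tilde f_0(w))$ with $w=\ep z$ and $|z|\le5R$, and write $u(q)=(u',u^\perp)$. Since $u(q)$ is normal at $q$, we have $|u'|\lesssim|w||u(q)|$. The identity $\tilde f_1(w+u')=\tilde f_0(w)+u^\perp$ then gives
\[
v(z)=\chi(z/R)\,\ep^{-1}\big(P^\perp(p)u(q)+O(\ep^2(1+|z|)^2|u(q)|)\big).
\]
Also $|\bX(p)-\bX(q)|^2/\ep^2=|z|^2+O(\ep^2|z|^4)$ and $\mathrm dz=\ep^{-d}(1+O(\ep^2|z|^2))\dd\mathrm{vol}(q)$. Consequently
\begin{equation}\label{eq:vu}
\begin{gathered}
|v(0)|+[v]\lesssim\ep^{-1}\big(|u(p)|+\cM u(p)\big),\\
c_\ep\ep^{-1}\,\Gamma*\Delta v(0)=\cL u(p)+O(\cM u(p))+O(\ep^\infty).
\end{gathered}
\end{equation}

(a) Put $\mathfrak G(f):=\fh[f]^\perp(0,f(0))$. By Lemma \ref{lem:blow}, the difference of normal velocities in (a) equals $\ep^{-1}(\mathfrak G(f_1)-\mathfrak G(f_0))+O(\ep^\infty)$. Equivariance under $\xi^\perp\mapsto-\xi^\perp$ shows that $\mathfrak G$ is odd. Hence $D^2\mathfrak G(0)=0$ and
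\[
\mathfrak G(f_1)-\mathfrak G(f_0)-D\mathfrak G(0)v=\int_0^1\!\!\int_0^1(1-\theta)\,D^3\mathfrak G(\theta f_s)(v,f_s,f_s)\dd\theta\dd s .
\]
By the chain rule, Lemma \ref{lem:model}(a) and \eqref{eq:flat}, the right side is $O(\ep^2)(|v(0)|+[v])$. Since $\fh[0]=0$, we have $D\mathfrak G(0)v=c_\ep\Gamma*\Delta v(0)+O(\ep^\infty)$. Now use \eqref{eq:vu}.

(b) By Lemma \ref{lem:model}(a), $\fh[f_1]-\fh[f_0]=D\fh[0]v+O(\ep[v])$ on $B_1$. Evaluate this at the blow-up of $x$, which has the form $(0,x^\perp)$. Then use Lemma \ref{lem:model}(b) and \eqref{eq:vu}.
\end{proof}

\subsection{Linear Stability}

Put $\sigma:=\delta/(8d)$ and $\ell:=\ep^{1-\sigma}$. For functions on $M$ or on $\R^d$ let
\[
\|u\|_*:=\sup_p\Big(\ell^{-d}\int_{B_\ell(p)}|u|^2\Big)^{1/2}.
\]
On $\R^d$ we have $\|K*u\|_*\le\|K\|_{L^1}\|u\|_*$. Working in charts, we get $\|\cM_ku\|_*\lesssim\|u\|_*$. We begin with constant coefficients.

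\begin{lemma}[Frozen propagators]\label{lem:kernel}
Let $Q_1,\dots,Q_l$ be quadratic forms on $\R^d$ with $0.9|\omega|^2\le Q_i(\omega)\le1.1|\omega|^2$. Let $0<\vartheta\le\kappa$ and put
\[
s:=\vartheta l,\qquad\lambda_i:=Q_i\ee^{-Q_i},\qquad\fp:=\prod_{i=1}^l(1-\vartheta\lambda_i).
\]
\begin{enumerate}[label=(\alph*)]
\item Let $\alpha$ be a multi-index, $a\in\{0,1\}$, $0\le\theta\le(|\alpha|-a)/2$ and $\beta>1.1\,\theta$. The inverse Fourier transform $K$ of $\omega^\alpha\ee^{-\beta|\omega|^2}\fp(\omega)$ satisfies
\[
\int|x|^a|K|\dd x\lesssim(1+s)^{-\theta}.
\]
\item If $s\lesssim\ep^{-2}$, the Fourier multiplier $\fp(\ep\,\cdot)$ has norm $O(1)$ with respect to $\|\cdot\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0\le\vartheta\lambda_i\le\kappa/\ee<2$. Hence $|1-\vartheta\lambda_i|\le\ee^{-2c\vartheta\lambda_i}$ for some $c>0$. The sum $\Lambda:=\vartheta\sum_i\lambda_i$ satisfies
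\[
0.9\,s|\omega|^2\ee^{-1.1|\omega|^2}\le\Lambda\lesssim s\,\ee^{-|\omega|^2/2}.
\]
Furthermore $|D^j\lambda_i|\lesssim(|\omega|+|\omega|^{-1})^j\lambda_i$. In each term of $D^j\fp$ at most $j$ factors are differentiated. Therefore, for $j\ge1$,
\begin{equation}\label{eq:symb}
\begin{gathered}
|\fp|\le\ee^{-c\Lambda},\qquad|\fp-1|\lesssim\min\{1,\Lambda\},\\
|D^j\fp|\lesssim(|\omega|+|\omega|^{-1})^j\min\{1,\Lambda\}\,\ee^{-c\Lambda}.
\end{gathered}
\end{equation}
Put $\varrho_0:=(1+s)^{-1/2}$. On $\{|\omega|\le2\varrho_0\}$ we also have $|D^j\fp|\lesssim\varrho_0^{-j}$, because $\vartheta\sum_i|D^j\lambda_i|\lesssim s\varrho_0^{\max\{2-j,0\}}\le\varrho_0^{-j}$ there.

(a) Split the symbol smoothly into a piece on $\{|\omega|\le2\varrho_0\}$ and pieces on the annuli $\{\varrho/2\le|\omega|\le2\varrho\}$, $\varrho=2^i\varrho_0$, $i\ge1$. Suppose that a piece is supported in $B_{2\varrho}$ and that its $j$-th derivatives are bounded by $AL^j$ for $j\le d+2$. Its kernel is then $O(A\varrho^d(1+|x|/L)^{-d-2})$, so it contributes $O(A(\varrho L)^dL^a)$.

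For $\varrho\le1$ take $L=\varrho^{-1}$ and $A=C\varrho^{|\alpha|}\exp(-c'4^i)$. These pieces contribute $O(\varrho_0^{|\alpha|-a})$ in total. For $\varrho>1$ take $L=\varrho$ and use
\[
\ee^{-c\Lambda}\lesssim(1+\Lambda)^{-\theta}\lesssim(1+s)^{-\theta}\ee^{1.1\theta|\omega|^2}.
\]
Since $\beta>1.1\theta$, these pieces contribute $O((1+s)^{-\theta})$ in total.

(b) Write $\fp=\chi\fp+(1-\chi)+(1-\chi)(\fp-1)$. By the argument for (a), the first two terms are Fourier transforms of measures with mass $O(1)$. By \eqref{eq:symb}, the derivatives of the third term up to order $d+1$ have $L^1$ norm $O(R^C)$. Its kernel is thus $O(R^C(1+|x|)^{-d-1})$. After rescaling by $\ep$, the part of this kernel outside $B_\ell$ has $L^1$ norm $O(R^C\ep^\sigma)=O(1)$.

To estimate the third operator on a ball $B_\ell(p)$, split its argument into the parts inside and outside $B_{2\ell}(p)$. Plancherel's theorem controls the inner part, since $|\fp|\le1$. The outer part meets only the tail of the kernel.
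\end{proof}

\begin{proposition}[Uniform stability]\label{prop:stab}
Let $t_k\le T$ and $b>0$. Let $u_j$ be normal fields along $\bX_j$ such that $u_0=0$ and, for $0\le j<k$,
\[
u_{j+1}=u_j+\tau\cL_ju_j+\tau F_j,\qquad\|F_j\|_*\lesssim\|u_j\|_*+b .
\]
Then $\|u_k\|_*\lesssim b$ and $\|\cL_ku_k\|_*\lesssim\ep^{-1-\sigma}b$.
\end{proposition}

\begin{proof}
\emph{Step 1: freezing the coefficients.} Fix $p_0\in M$, and let $g_j$ be the metric induced by $\bX_j$. Choose a chart centred at $p_0$, obtained from a fixed finite atlas by an affine change of variables, in which $g_k(0)=I$. There are fixed $r_0,T_0>0$ such that
\[
0.9I\le g_j^{-1}(x)\le1.1I\quad\text{for }|x|\le4r_0,\ 0\le t_k-t_j\le T_0 .
\]
Let $\zeta$ be a cutoff that equals $1$ on $B_{r_0}$ and is supported in $B_{2r_0}$. For a positive matrix $G$, let $\gamma_G$ be the Gaussian with Fourier transform $\ee^{-\ep^2\xi\cdot G\xi}$. Put
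\[
L_j:=c_\ep\,g_j^{ab}(0)\,\partial_a\partial_b\,\gamma_{g_j^{-1}(0)}*\,,\qquad\gamma:=\gamma_{3I/4}.
\]

We expand the kernel of $\zeta\cL_j$ about the source point $y$. Let $w=x-y$; the range $|w|\ge\ep R$ contributes only $O(\ep^\infty)\|u_j\|_*$. Since $u_j$ is normal,
\begin{align*}
|\bX_j(x)-\bX_j(y)|^2&=g_j(y)(w,w)+(\text{a cubic form in }w)+O(|w|^4),\\
\zeta(x)P_j^\perp(x)u_j(y)&=\big(\zeta(y)I+(\text{a linear form in }w)+O(|w|^2)\big)u_j(y).
\end{align*}
The leading term of the kernel is $c_\ep\zeta(y)g_j^{ab}(y)\,\partial_a\partial_b\gamma_{g_j^{-1}(y)}(w)$. The next term is $\ep^{-1}\gamma_{g_j^{-1}(y)}(w)$ times an odd polynomial in $w/\ep$ of degree at most five. It can therefore be written as
\[
\sum_{|\alpha|=1,3,5}\ep^{|\alpha|-1}\,\partial^\alpha\gamma_{g_j^{-1}(y)}(w)\,b_\alpha(y),
\]
with bounded matrices $b_\alpha$ supported in $B_{2r_0}$. The remainder is dominated by a convolution kernel with $L^1$ norm $O(1)$.

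Now factor $\gamma_G=\gamma*\gamma_{G-3I/4}$. The eigenvalues of $G-3I/4$ lie in $[0.15,0.35]$, and the $j$-th metric at $y$ differs from its value at $0$ by $O(|y|)$. On $\R^d$ we obtain
\begin{equation}\label{eq:split}
\zeta\cL_ju_j=L_j(\zeta u_j)+\gamma*\big(\partial_a\partial_bA_j^{ab}+\partial_aB_j^a\big)+E_j,
\end{equation}
where, with $W_j:=\gamma_I*(1_{B_{2r_0}}|u_j|)$,
\[
|A_j(x)|\lesssim(|x|+\ep)W_j(x),\qquad|B_j|\lesssim W_j,\qquad\|W_j\|_*+\|E_j\|_*\lesssim\|u_j\|_* .
\]
Let $\|\cdot\|_0$ be the root mean square over a ball $B_{C\ell}(0)$ that contains the image of $B_\ell(p_0)$. For any kernel $K$, Minkowski's inequality gives
\begin{equation}\label{eq:KA}
\|K*A_j\|_0\lesssim\big(\ell\|K\|_{L^1}+\||x|K\|_{L^1}\big)\|u_j\|_* .
\end{equation}

\emph{Step 2: the bound for $u_k$.} Let $k_0:=\max\{0,k-\lfloor T_0/\tau\rfloor\}$ and $G_j:=\prod_{i=j}^{k-1}(1+\tau L_i)$, with $G_k=\id$. Duhamel's formula reads
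\begin{equation}\label{eq:duh}
\zeta u_k=G_{k_0}(\zeta u_{k_0})+\tau\sum_{j=k_0}^{k-1}G_{j+1}\Big[\gamma*\big(\partial_a\partial_bA_j^{ab}+\partial_aB_j^a\big)+E_j+\zeta F_j\Big].
\end{equation}
The operator $G_{j+1}$ is a multiplier $\fp(\ep\,\cdot)$ as in Lemma \ref{lem:kernel}, with $\vartheta=c_\ep\tau/\ep^2$. Its parameter $s=s_j$ satisfies $1+s_j\gtrsim(t_k-t_j)/\ep^2$. Apply part (a) with $\beta=\frac34$ and $\theta=\frac12$ or $\frac23$. Since $\ell\le\ep^{2/3}$, we get
\begin{align*}
\|DG_{j+1}\gamma\|_{L^1}+\||x|D^2G_{j+1}\gamma\|_{L^1}&\lesssim\ep^{-1}(1+s_j)^{-1/2}\lesssim(t_k-t_j)^{-1/2},\\
\ell\,\|D^2G_{j+1}\gamma\|_{L^1}&\lesssim\ell\ep^{-2}(1+s_j)^{-2/3}\lesssim(t_k-t_j)^{-2/3}.
\end{align*}
Use these bounds, \eqref{eq:KA} and part (b) in \eqref{eq:duh}, and take the supremum over $p_0$. This yields
\[
\|u_k\|_*\lesssim\|u_{k_0}\|_*+\tau\sum_{j<k}(t_k-t_j)^{-2/3}\|u_j\|_*+b .
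\]
The same inequality holds at all earlier steps, and either $u_{k_0}=0$ or $t_k-t_{k_0}\ge T_0/2$. So $Z:=\max_{j\le k}\ee^{-\lambda t_j}\|u_j\|_*$ satisfies
\[
Z\le C(\ee^{-\lambda T_0/2}+\lambda^{-1/3})Z+Cb .
\]
A large fixed $\lambda$ gives $\|u_j\|_*\lesssim b$ for all $j\le k$.

\emph{Step 3: the bound for $\cL_ku_k$.} Apply $L_k$ to \eqref{eq:duh}. Its symbol is $-c_\ep\ep^{-2}|\omega|^2\ee^{-|\omega|^2}$, where $\omega=\ep\xi$. By Lemma \ref{lem:kernel}(a) with $\beta=1$ and $\theta=\frac12$, the kernel of $L_kG_{j+1}$ has $L^1$ norm $O(\ep^{-1}(t_k-t_j)^{-1/2})$. Likewise, that of $L_kG_{k_0}$ has norm $O(\ep^{-1})$ if $k_0>0$. So the terms with $u_{k_0}$, $E_j$ and $F_j$ contribute $O(\ep^{-1}b)$.

With $\beta=\frac74$ and $\theta=\frac54$, the same lemma gives
\[
\|L_kDG_{j+1}\gamma\|_{L^1}+\||x|L_kD^2G_{j+1}\gamma\|_{L^1}+\ell\|L_kD^2G_{j+1}\gamma\|_{L^1}\lesssim\ell\ep^{-4}(1+s_j)^{-5/4}.
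\]
Since $\tau\sum_j(1+s_j)^{-5/4}\lesssim\ep^2$, we conclude that $\|L_k(\zeta u_k)\|_0\lesssim\ell\ep^{-2}b$. By \eqref{eq:split} and \eqref{eq:KA} with $j=k$, we also have $\|\zeta\cL_ku_k-L_k(\zeta u_k)\|_0\lesssim\ell\ep^{-2}b$. As $p_0$ is arbitrary and $\ell\ep^{-2}=\ep^{-1-\sigma}$, the proposition follows.
\end{proof}

\section{The Point Cloud Scheme}

\subsection{Admissible Data and Convergence}\label{sec:conv}

Let $\pi$ be the nearest point projection onto $M$. The following assumption does not require $V_0$ to be discrete. In particular, $V_0=M$ satisfies it.

\begin{assumption}[Admissible initial varifold]\label{ass}
\leavevmode
\begin{enumerate}[label=(V\arabic*)]
\item Every $(x,S)\in\spt V_0$ satisfies $\dist(x,M)\le\ep^{4+\delta}$ and $|S-T_{\pi(x)}M|\le\ep^{3+\delta}$.
\item Let $\nu$ be the image of the measure $\|V_0\|$ under $\pi$. For every $\phi\in C^r(M)$ supported in a ball of radius $\ep$,
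\[
\Big|\int\phi\dd\nu-\int_M\phi\dd\HH\Big|\le\ep^{d+2+\delta}\|\phi\|_{r,\ep}.
\]
\end{enumerate}
\end{assumption}

Let $\phi$ be supported in a ball $B$ of radius $\lambda\ep$ with $\lambda\ge1$. A partition of unity at scale $\ep$ then gives
\begin{equation}\label{eq:quad}
\Big|\int\phi\dd\nu-\int_M\phi\dd\HH\Big|\lesssim\lambda^d\ep^{d+2+\delta}\|\phi\|_{r,\ep},\qquad\nu(B)\lesssim(\lambda\ep)^d .
\end{equation}
In particular, $V_0$ has mass $O(1)$.

\begin{lemma}[Sampling error]\label{lem:samp}
Let $V_0$ satisfy Assumption \ref{ass}, and let $\Sigma$ be as in Proposition \ref{prop:lin}. Let $\Psi$ be a smooth map such that, on $\{\dist(\cdot,M)\le\ep^3\}$,
\begin{equation}\label{eq:Psi}
|(D\Psi)^{-1}|\lesssim1,\qquad|D^j\Psi|\lesssim\ep^{1-j}\quad(j\ge1).
\end{equation}
Suppose that $\Psi$ maps $M$ onto $\Sigma$ with bi-Lipschitz constant $O(1)$. Then, for $x\in U_k$ with nearest point $\bX_k(p)$, the difference $\mathsf d:=h_\ep(x,\Psi_\#V_0)-h_\ep(x,\Sigma)$ satisfies
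\[
|\mathsf d|\lesssim R^C\ep^{1+\delta},\qquad|P_k^\perp(p)\,\mathsf d|\lesssim R^C\ep^{2+\delta}.
\]
\end{lemma}

\begin{proof}
Blow up both varifolds at $\bX_k(p)$, in coordinates adapted to the tangent plane. By Lemma \ref{lem:blow}, we may multiply them by a smooth cutoff that equals $1$ on $B_{3R}$ and vanishes outside $B_{4R}$.

There the blow-up of $\Sigma$ is the graph of the function $f_1$ in \eqref{eq:flat}. For $y\in\mathcal Q$ and $\xi$ within distance $\ep$ of this graph, we have $|y^\perp||\xi^\perp|\lesssim\ep R^3$. So the integrands in \eqref{eq:ND} and their derivatives are $O(R^C)$. If $S$ is the tangent plane of the graph, the normal component of $S(\xi-y)$ contains a factor $Df_1$. This factor and its first $r$ derivatives are $O(\ep R^2)$. In particular, for $\Sigma$ we have on $\mathcal Q$
\begin{equation}\label{eq:NDS}
\cD\gtrsim1,\qquad|\cN|\lesssim R^C,\qquad|\cN^\perp|\lesssim\ep R^C .
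\end{equation}

First replace each $(x_0,S)\in\spt V_0$ by $(\pi(x_0),T_{\pi(x_0)}M)$. By (V1) and \eqref{eq:Psi}, this changes the rescaled image point, the image plane and the Jacobian by $O(\ep^{3+\delta})$. The rescaled mass involved is $O(R^d)$. So $\cN$ and $\cD$ change by $O(R^C\ep^{3+\delta})$.

By the area formula, the resulting integrals differ from those of $\Sigma$ by $\ep^{-d}\int\phi\dd(\nu-\HH)$. Here $\phi$ is the integrand pulled back to $M$ and multiplied by the Jacobian of $\Psi|_M$. It is supported in a ball of radius $O(\ep R)$. By \eqref{eq:Psi}, $\|\phi\|_{r,\ep}\lesssim R^C$, and for the normal component of $\cN$ even $\|\phi\|_{r,\ep}\lesssim\ep R^C$.

By \eqref{eq:quad}, the total errors are $O(R^C\ep^{2+\delta})$ in $\cN$ and $\cD$, and $O(R^C\ep^{3+\delta})$ in $\cN^\perp$. In view of \eqref{eq:NDS}, the quotient in \eqref{eq:fh} changes by $O(R^C\ep^{2+\delta})$ and its normal part by $O(R^C\ep^{3+\delta})$. Division by $\ep$ gives the claim.
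\end{proof}

For a solution of \eqref{eq:scheme} put $\Psi_0:=\id$ and $\Psi_{k+1}:=(\id+\tau h_k)\circ\Psi_k$, so that $V_k=(\Psi_k)_\#V_0$.

\begin{theorem}[Convergence of the scheme]\label{thm:main}
Let $X$ be a smooth mean curvature flow on $[0,T]$ of closed embedded $d$-dimensional submanifolds of $\R^n$. Let $\delta\in(0,1]$, $r\ge1$ and $0<\kappa<2\ee$. There are $\ep_0,C>0$ with the following property.

Suppose that $\ep\le\ep_0$, that $0<\tau\le\kappa\ep^2$, and that $V_0$ satisfies Assumption \ref{ass}. Let $t_k\le T$ and $t:=c_\ep t_k$.
\begin{enumerate}[label=(\roman*)]
\item For $(x,S)\in\spt V_0$ and $p=\pi(x)$,
\[
|\Psi_k(x)-X(t,p)|\le C\ep^{1+\delta/2},\qquad|J_S\Psi_k(x)-J_{T_pM}X(t,p)|\le C\ep^{\delta/2}.
\]
\item For every $(x,S)\in\spt V_k$ there is $y\in M_t$ with
\[
|x-y|\le C\ep^2,\qquad|S-T_yM_t|\le C\ep^{1+\delta/2}.
\]
\item For every $\phi\in C^r(\R^n)$,
\[
\Big|\int\phi\dd\|V_k\|-\int_{M_t}\phi\dd\HH\Big|\le C\ep^2\|\phi\|_{C^r}.
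\]
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the following statement by induction on $k$.
\begin{enumerate}[label=(H$_k$),leftmargin=3em]
\item $\|V_k\|(\R^n)\le\ep^{-1}$. The set $\Sigma_k:=\Psi_k(M)$ is the graph of a normal field $u_k$ along $\bX_k$. Moreover,
\[
\|u_k\|_\infty\le\ep^{2+3\delta/4},\qquad|h_k-\bar h_k|\le\ep^{1+3\delta/4}\ \text{ on }U_k .
\]
\end{enumerate}
Assume (H$_j$) for all $j<k$; for $k=0$ nothing is assumed. These hypotheses contain no unspecified constants, so the constants below do not depend on $k$.

\emph{Step 1: distortion.} Let $j<k$. The set $U_j$ is a union of balls of radius $\ep$. So \eqref{eq:crude}, (I) and Lemma \ref{lem:cons}(b) give, on $U_j$ and for $i\ge1$,
\begin{equation}\label{eq:Dh}
|D^i(h_j-\bar h_j)|\lesssim\ep^{1+\delta/2-i},\qquad|D^ih_j|+|D^i\bar h_j|\lesssim\ep^{1-i}.
\end{equation}
On $\{\dist(\cdot,M)\le\ep^3\}$ put $e_j:=\Psi_j-\bX_j\circ\pi$. Then
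\begin{equation}\label{eq:e}
e_{j+1}=e_j+\tau\big[(h_j-\bar h_j)\circ\Psi_j+\bar h_j\circ\Psi_j-\bar h_j\circ\bX_j\circ\pi-\rho_j\circ\pi\big].
\end{equation}
As long as $|e_j|<\ep$, this yields $|e_{j+1}|\le(1+C\tau)|e_j|+C\tau\ep^{1+3\delta/4}$. Hence $|e_j|\lesssim\ep^{1+3\delta/4}$ for all $j\le k$, and $\Psi_j$ takes values in $U_j$.

We have $D\Psi_{j+1}=(I+\tau Dh_j\circ\Psi_j)D\Psi_j$. So $D\Psi_j$ and its inverse are $O(1)$. For $i\ge2$, the chain rule, \eqref{eq:Dh} and induction on $i$ give
\[
|D^i\Psi_{j+1}|\le(1+C\tau)|D^i\Psi_j|+C\tau\ep^{1-i}.
\]
Thus $\Psi_j$ satisfies \eqref{eq:Psi} for all $j\le k$. In particular, $V_k$ has mass $O(1)\le\ep^{-1}$.

Next differentiate \eqref{eq:e} along $M$. By \eqref{eq:Dh} and Lemma \ref{lem:corr},
\[
|De_{j+1}|\le(1+C\tau)|De_j|+C\tau\big(\ep^{\delta/2}+\ep^{-1}|e_j|+\ep^{1/2}\big).
\]
Since $e_0=0$ on $M$, we obtain for $j\le k$
\begin{equation}\label{eq:C1}
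|e_j|\lesssim\ep^{1+3\delta/4},\qquad|D(e_j|_M)|\lesssim\ep^{\delta/2}.
\end{equation}
So $\Psi_j|_M$ is $C^1$-close to $\bX_j$. It is therefore a uniformly bi-Lipschitz embedding, and its image is the graph of a normal field $u_j$. By \eqref{eq:Psi}, \eqref{eq:C1} and the inverse function theorem, $\|u_j\|_{i,\ep}\lesssim\ep$ for every $i$. Hence (I) applies to $u_j$ for all $j\le k$.

\emph{Step 2: the equation for $u_j$.} Let $j<k$. By (H$_j$) and (I), $\|u_j\|_{r+2,\ep}\le\ep^2$. Fix $p\in M$ and put $x:=\bX_j(p)+u_j(p)$. The point $x+\tau h_j(x)$ lies on $\Sigma_{j+1}$ and equals $\bX_{j+1}(p)+v$, where
\[
v:=u_j(p)+\tau w,\qquad w:=h_j(x)-\bar h_j(\bX_j(p))-\rho_j(p).
\]
By (H$_j$), \eqref{eq:Dh} and Lemma \ref{lem:corr}, $|w|\lesssim\ep^{1+3\delta/4}$. Every point of $\Sigma_{j+1}$ arises in this way. So $\|u_{j+1}\|_\infty\lesssim\ep^{2+3\delta/4}$, and (I) gives $\|Du_{j+1}\|_\infty\lesssim\ep^{1+\delta/2}$.

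Since $|P_{j+1}^\perp-P_j^\perp|\lesssim\tau$, the part of $v$ tangent to $\bX_{j+1}$ at $p$ is $O(\tau\ep^{1+3\delta/4})$. Within this distance of the base point, $\Sigma_{j+1}$ is a graph with slope $O(\ep^{1+\delta/2})$ over the tangent plane of $\bX_{j+1}$ at $p$. Therefore
\begin{align*}
u_{j+1}(p)&=P_{j+1}^\perp(p)v+O(\tau\ep^{2+\delta})\\
&=u_j(p)+\tau P_j^\perp(p)w+\tau\,O\big(|u_j(p)|+\ep^{2+\delta}\big).
\end{align*}
Lemma \ref{lem:samp}, Proposition \ref{prop:lin}(a) and Lemma \ref{lem:corr} identify $P_j^\perp(p)w$. We arrive at
\[
u_{j+1}=u_j+\tau\cL_ju_j+\tau F_j,\qquad|F_j|\lesssim|u_j|+\cM_ju_j+R^C\ep^{2+\delta}.
\]

\emph{Step 3: closing the induction.} Apply Proposition \ref{prop:stab} with $b=R^C\ep^{2+\delta}$. The root mean square of a function over a ball of radius $O(\ep)$ is at most $C\ep^{-\sigma d/2}\|\cdot\|_*$. Recall that $\sigma d/2=\delta/16$ and $\sigma\le\delta/8$. So over such balls the root mean square of $u_k$ is $O(\ep^{2+7\delta/8})$, and that of $\cL_ku_k$ is $O(\ep^{1+4\delta/5})$. By (I),
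\begin{equation}\label{eq:ufinal}
\|u_k\|_{r+2,\ep}\lesssim\ep^{2+5\delta/6}.
\end{equation}
For small $\ep$ this proves the bound on $u_k$ in (H$_k$).

Lemma \ref{lem:samp} and Proposition \ref{prop:lin}(b) now apply at step $k$. For $x\in U_k$ with nearest point $\bX_k(p)$, they give
\[
|h_k(x)-\bar h_k(x)|\lesssim|\cL_ku_k(p)|+\ep^{1+5\delta/6}.
\]
Hence the root mean square of $h_k-\bar h_k$ over each ball $B_\ep(\bX_k(p_0))$ is $O(\ep^{1+4\delta/5})$. By \eqref{eq:crude} and (I), $|h_k-\bar h_k|\le\ep^{1+3\delta/4}$ on $U_k$ if $\ep$ is small. This proves (H$_k$).

\emph{Step 4: conclusion.} As in Lemma \ref{lem:samp}, replacing $(x,S)\in\spt V_0$ by $(\pi(x),T_{\pi(x)}M)$ changes its image and the Jacobian by $O(\ep^{3+\delta})$. Also $\bX_k=X(t,\cdot)+O(\ep^2)$ in $C^1$. So (i) follows from \eqref{eq:C1}, and (ii) follows from \eqref{eq:ufinal}.

For (iii), apply \eqref{eq:quad} on all of $M$ to $\phi\circ\Psi_k$ times the Jacobian of $\Psi_k|_M$. This gives
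\[
\int\phi\dd\|V_k\|=\int_{\Sigma_k}\phi\dd\HH+O(\ep^{2+\delta})\|\phi\|_{C^r}.
\]
The area element of the graph of the normal field $u_k$ is $(1+O(|u_k|+|Du_k|^2))\dd\mathrm{vol}_k$. By \eqref{eq:ufinal}, the integral over $\Sigma_k$ therefore differs from that over $\bX_k(M)$, and hence from that over $M_t$, by $O(\ep^2)\|\phi\|_{C^1}$.
\end{proof}

\begin{corollary}[Identification of the limit flow]\label{cor:limit}
Let $V_\ep(t)$ be the approximate mean curvature flow of \cite{BLMS}, that is, the limit of \eqref{eq:scheme} as $\tau\to0$. Suppose that its initial datum satisfies Assumption \ref{ass}; for example, let it be $M$. Then $V_\ep(t)\to M_t$ as varifolds when $\ep\to0$, for every $t\in[0,T]$.
\end{corollary}

\begin{proof}
The bounds (ii) and (iii) are uniform in $\tau$ and pass to weak limits. So they hold for $V_\ep(t)$ and $M_{c_\ep t}$. Together with $c_\ep\to1$, they imply varifold convergence.
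\end{proof}

\begin{remark}[The factor $c_\ep$]
By \eqref{eq:c}, $1-c_\ep=\eta\int\varphi_m/(\varphi_m+\eta)$, which is asymptotic to $\eta\,|\{\varphi_m>\eta\}|$. For $m\ge2$ this is $o(\ep^2)$, so Theorem \ref{thm:main} also holds with $t=t_k$. For hypersurfaces, $1-c_\ep\sim4\ep^2\sqrt{\log(1/\ep)}$. The error with respect to $M_{t_k}$ is then exactly of this order at positive times. Indeed, take $\phi=1$ in (iii) and recall that $\frac{\mathrm d}{\mathrm dt}\HH(M_t)=-\int_{M_t}|H|^2<0$.
\end{remark}

\subsection{Selection of Parameters}\label{sec:select}

\begin{theorem}[Sufficient numbers of points]\label{thm:select}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $\sigma_0>0$ there is an integer $r$ such that, for all small $\ep$, some point cloud with $N\lesssim\ep^{-d-\sigma_0}$ points satisfies Assumption \ref{ass} with $\delta=1$.
\item Let $p_1,\dots,p_N$ be independent and uniformly distributed on $M$. Let $V_0$ have masses $\HH(M)/N$, and points and planes $(x_i,S_i)$ that satisfy (V1) and $\pi(x_i)=p_i$. Then (V2) holds with $r=d+1$ with probability at least
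\[
1-C\ep^{-d}\exp\big(-cN\ep^{d+4+2\delta}\big).
\]
\end{enumerate}
In particular, if $N\ge\ep^{-d-4-3\delta}$ in (b), the conclusions of Theorem \ref{thm:main} hold with probability $1-O(\ep^\infty)$.
\end{theorem}

\begin{proof}
(a) Fix a finite atlas of $M$ and a subordinate smooth partition of unity $(\theta_\iota)$. In each chart take the grid $a\mathbb Z^d$ with $a:=\ep^{1+\sigma_0/d}$. Give each grid point its exact tangent plane and the mass $a^d\theta_\iota\sqrt{\det g}$. Then $N\lesssim a^{-d}$.

Let $\phi$ be as in (V2), and let $\hat\phi_\iota$ be the Fourier transform of $\phi\,\theta_\iota\sqrt{\det g}$. For $r>d$, Poisson summation bounds the quadrature error in each chart by
\[
\sum_{j\in\mathbb Z^d\setminus\{0\}}|\hat\phi_\iota(2\pi j/a)|\lesssim\ep^d(a/\ep)^r\|\phi\|_{r,\ep}.
\]
It suffices to choose $r>d$ with $r\sigma_0/d>3$.

(b) Choose $O(\ep^{-d})$ coordinate cubes of side $C\ep$ such that every ball of radius $\ep$ lies in the interior of one of them. On such a cube, expand $\phi=\sum_{j\in\mathbb Z^d}\phi_j\mathsf e_j$ in the Fourier modes $\mathsf e_j$ of modulus one, extended by zero. By Parseval's identity and the Cauchy--Schwarz inequality,
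\[
\sum_j|\phi_j|(1+|j|)^{1/2}\le C_1\|\phi\|_{d+1,\ep}.
\]
So (V2) holds if, for all cubes and all $j$,
\[
\Big|\int\mathsf e_j\dd(\nu-\HH)\Big|\le C_1^{-1}\ep^{d+2+\delta}(1+|j|)^{1/2}.
\]
The variables $\mathsf e_j(p_i)$ are bounded by one and have variance $O(\ep^d)$. By Bernstein's inequality, each of these conditions fails with probability at most $4\exp(-cN\ep^{d+4+2\delta}(1+|j|)^{1/2})$. We may assume $N\ep^{d+4+2\delta}\ge1$, since otherwise the claim is trivial. Summation over $j$ and over the cubes completes the proof.
\end{proof}

The exponent $d$ in (a) cannot be lowered by any choice of points, planes and masses.

\begin{theorem}[Collapse of sparse clouds]\label{thm:collapse}
There are $c,\ep_0>0$, depending only on $n$ and $\psi$, with the following property. Let $\ep\le\ep_0$ and $\tau\le\ep^2/R^2$. Let $V_0$ be any point cloud with $N\le\ep^{-d}$ points and mass at most $\ep^{-1}$. Then the masses $\fm_k:=\|V_k\|(\R^n)$ satisfy
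\[
\fm_k\le\max\Big\{\ep,\ \fm_0\exp\big(-c\,t_k\,(N\ep^d)^{-2/d}\big)\Big\}.
\]
\end{theorem}

\begin{proof}
Let $V=V_k$ and $h=h_k$, and suppose that $\fm:=\fm_k\le\ep^{-1}$. Put
\[
\mathsf D:=-\delta V(h)=\int\frac{|\Phi_\ep*\delta V|^2}{\Phi_\ep*\|V\|+\ep}\dd y .
\]
From $|\nabla\Phi_\ep|\le(R/\ep)\Phi_\ep+O(\ep^\infty)$ we get $|\tilde h|\lesssim R/\ep$, and so $\tau|Dh|\lesssim1/R$. Hence
\[
J_S(\id+\tau h)\le1+\tau S:Dh+C\tau^2|Dh|^2 .
\]
Since $\int|\nabla\Phi_\ep|^2/\Phi_\ep\lesssim\ep^{-2}$, the Cauchy--Schwarz inequality gives $|Dh|^2\lesssim\ep^{-2}\Phi_\ep*|\tilde h|^2$. Thus $\int|Dh|^2\dd\|V\|\lesssim\ep^{-2}\mathsf D$, and
\begin{equation}\label{eq:decay}
\fm_{k+1}\le\fm_k-\tfrac\tau2\mathsf D .
\end{equation}
In particular the mass never increases. It remains to show that $\mathsf D\gtrsim\fm(N\ep^d)^{-2/d}$ when $\fm\ge\ep$.

Let $\tilde V$ be the convolution of $V$ with $\Phi_\ep$ in the space variable. Its first variation has the density $\Phi_\ep*\delta V$. The points of mass at least $\fm/(2N)$ carry at least half of the mass. Let $E$ be the union of the balls of radius $\ep$ about these points. Then
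\[
\|\tilde V\|(E)\gtrsim\fm,\qquad\|\tilde V\|(B_{2\ep}(a))\gtrsim\fm/N\quad\text{for }a\in E .
\]
Allard's monotonicity formula \cite[Sect.~5.1]{Allard} holds for every varifold with locally bounded first variation. It states that
\[
s\mapsto s^{-d}\,\|\tilde V\|(B_s(a))\,\exp\int_{2\ep}^s\frac{\|\delta\tilde V\|(B_t(a))}{\|\tilde V\|(B_t(a))}\dd t
\]
is nondecreasing for $s\ge2\ep$. Take $s_0:=C_0N^{1/d}\ep$ with a large constant $C_0$. Since $\|\tilde V\|(B_{s_0}(a))\le\fm$, the integral up to $s_0$ is at least one. So every $a\in E$ is the centre of a ball $B$ of radius at most $s_0$ with $\|\tilde V\|(B)\le s_0\|\delta\tilde V\|(B)$. Besicovitch's covering theorem gives
\[
\int|\Phi_\ep*\delta V|\dd y\gtrsim\frac{\fm}{N^{1/d}\ep}\ge\fm .
\]

Let $U$ be the union of the balls of radius $\ep R$ about all points of the cloud. The complement of $U$ contributes only $O(\ep^\infty)\fm$ to the last integral, and $|U|\lesssim N\ep^nR^n\le\ep R^n$. By the Cauchy--Schwarz inequality,
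\[
\frac{\fm^2}{(N\ep^d)^{2/d}}\lesssim\Big(\int_U|\Phi_\ep*\delta V|\dd y\Big)^2\le\mathsf D\,(\fm+\ep|U|)\le2\fm\,\mathsf D .
\]
Together with \eqref{eq:decay}, this proves the theorem.
\end{proof}

\begin{remark}[The time step]
Linearize one step of \eqref{eq:scheme} at a plane. By Lemma \ref{lem:model}(b), a normal mode of frequency $\omega/\ep$ with $|\omega|=1$ is multiplied by $1-c_\ep\tau/(\ee\,\ep^2)$, up to $O(\ep^\infty)$. If $\tau=\kappa\ep^2$ with $\kappa>2\ee$, this factor is less than $-1$ for small $\ep$. The restriction on $\tau$ in Theorem \ref{thm:main} is thus the linear stability limit of the scheme.
\end{remark}

\begin{remark}[Scope of the results]
Theorem \ref{thm:main} makes no statement beyond the first singular time, and it assumes that the convolution in \eqref{eq:h} is evaluated exactly. The planes are part of the initial data. For noise-free random samples of a smooth manifold, local polynomial fits estimate them to any polynomial accuracy in $N$ \cite{AL}, which is compatible with (V1).

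We do not prove that the exponent $d+4$ is necessary for independent samples. Heuristically, sampling noise produces tangential stretching rates of order $(N\ep^{d+4})^{-1/2}$. This suggests that the distortion of a smaller random cloud does not remain bounded.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} E.~Aamari and C.~Levrard, \emph{Nonasymptotic rates for manifold, tangent space and curvature estimation}, Ann. Statist. 47 (2019), 177--204.

\bibitem{Allard} W.~K.~Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem{BM} J.~T.~Beale and A.~Majda, \emph{Vortex methods. I: Convergence in three dimensions}, Math. Comp. 39 (1982), 1--27.

\bibitem{Brakke} K.~A.~Brakke, \emph{The Motion of a Surface by Its Mean Curvature}, Princeton University Press, 1978.

\bibitem{BLM} B.~Buet, G.~P.~Leonardi and S.~Masnou, \emph{A varifold approach to surface approximation}, Arch. Ration. Mech. Anal. 226 (2017), 639--694.

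\bibitem{BLMS} B.~Buet, G.~P.~Leonardi, S.~Masnou and A.~Sagueni, \emph{Approximate mean curvature flows of a general varifold, and their limit spacetime Brakke flow}, arXiv:2510.00746.

\bibitem{BR} B.~Buet and M.~Rumpf, \emph{Mean curvature motion of point cloud varifolds}, ESAIM Math. Model. Numer. Anal. 56 (2022), 1773--1808.

\bibitem{EI} T.~Eto and N.~Isobe, \emph{Oriented point-cloud varifolds for estimating the perimeter and computing its Wasserstein gradient flow}, arXiv:2610.05064.

\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux and T.~M.~Simon, \emph{The local structure of the energy landscape in multiphase mean curvature flow: weak-strong uniqueness and stability of evolutions}, arXiv:2003.05478.

\bibitem{Friedman} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{KT} L.~Kim and Y.~Tonegawa, \emph{On the mean curvature flow of grain boundaries}, Ann. Inst. Fourier 67 (2017), 43--142.

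\bibitem{KLL} B.~Kov\'acs, B.~Li and C.~Lubich, \emph{A convergent evolving finite element algorithm for mean curvature flow of closed surfaces}, Numer. Math. 143 (2019), 797--853.

\bibitem{MS} U.~Menne and C.~Scharrer, \emph{An isoperimetric inequality for diffused surfaces}, Kodai Math. J. 41 (2018), 70--85.

\bibitem{Mullins} W.~W.~Mullins, \emph{Two-dimensional motion of idealized grain boundaries}, J. Appl. Phys. 27 (1956), 900--904.

\bibitem{Sag} A.~Sagueni, \emph{On the avoidance principle for codimension 1 space-time Brakke flows}, arXiv:2509.06441.

\bibitem{Strang} G.~Strang, \emph{Accurate partial difference methods II. Non-linear problems}, Numer. Math. 6 (1964), 37--46.

\bibitem{ST} S.~Stuvard and Y.~Tonegawa, \emph{On the existence of canonical multi-phase Brakke flows}, Adv. Calc. Var. 17 (2024), 33--78.

\bibitem{UL} A.~Ullrich and T.~Laux, \emph{Median filter method for mean curvature flow using a random Jacobi algorithm}, arXiv:2410.07776.

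\end{thebibliography}
\end{document}
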